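\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[theo]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On ties in prime number races}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a$ and $b$ be distinct reduced residue classes modulo $q$. Pomerance asked for a proof that the set of $x$ with $\pi(x;q,a)=\pi(x;q,b)$ has density zero. Earlier results give logarithmic density zero under hypotheses of linear independence for zeros of $L$-functions. We prove an unconditional inequality that bounds the frequency of near-ties in terms of the variance of primes in short intervals. It shows that ties have natural density zero whenever this variance has at most its expected order. In particular, the Generalized Riemann Hypothesis and an upper bound form of the pair correlation conjecture suffice. The main ingredient is a mean square estimate for primes in short intervals against moduli much larger than the length of the interval. The unconditional form of Pomerance's question remains open.
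\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some history}
The comparison of the numbers of primes in two residue classes goes back to Chebyshev. Fix distinct reduced classes $a,b$ modulo $q$, and call
$$
\Pi(x)=\pi(x;q,a)-\pi(x;q,b)
$$
the \emph{lead}. Rubinstein and Sarnak \cite{RS} showed under the Generalized Riemann Hypothesis (GRH) that $x^{-1/2}\Pi(x)\log x$ has a limiting logarithmic distribution. If the ordinates of the zeros are also linearly independent over the rationals, this distribution has no atoms. The \emph{ties}, that is the $x$ with $\Pi(x)=0$, then have logarithmic density zero. Martin and Ng \cite{MN} and Devin \cite{De} reached this conclusion with much less linear independence.

Pomerance asked for an unconditional proof that ties have density zero, natural or logarithmic \cite[Problem 13]{HKMN}. The results above concern logarithmic density only, and each keeps a Diophantine assumption on the zeros. Even showing that the ordinates are not all rational multiples of one number is listed as open in \cite[Problem 1]{HKMN}. So the proof of GRH announced by Alp\"oge in November 2026 (see \cite{Liu}) does not make these results unconditional. We do not rely on that announcement.

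Our approach uses primes in short intervals. Put
$$
E(x,H;\ell)=\sum_{\substack{x<n\le x+H\\ n\equiv\ell\ (q)}}\Lambda(n)-\frac{H}{\varphi(q)} .
$$
For $x\asymp X$ and $H=X^\theta$ with $0<\theta<1$, the mean square of $E$ is expected to be asymptotic to $H\log(X/H)/\varphi(q)$. For $q=1$, Goldston and Montgomery \cite{GM} related this to Montgomery's pair correlation conjecture \cite{Mo}; see also Heath-Brown \cite{HB}. For general $q$ and small $\theta$, Goldston and Y\i ld\i r\i m \cite{GY} derived it from the Riemann Hypothesis and a strong form of the prime pair conjecture. Lower bounds of the right order were obtained in \cite{Go,GY} by correlating the primes with a truncated divisor sum.

A lower bound for the variance does not exclude frequent ties, since the race might be level on half of the line and fluctuate on the other half. We show that an \emph{upper} bound does exclude them.

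\subsection{Main results}
For $0<\theta<1$ and $H=\lfloor X^\theta\rfloor$, define
$$
C(\theta)=1+\limsup_{X\to\infty}\frac1{XH\log X}\sum_{X<x\le 3X}\left(E(x,H;a)^2+E(x,H;b)^2\right)\in[1,\infty].
$$
The conjecture above predicts $C(\theta)\le 2$. For $\eta>0$, define
$$
\delta(\eta)=\limsup_{X\to\infty}\ \sup_{t\in\R}\ \frac1X\,\#\{X<x\le 2X:\ |\Pi(x)-t|\le X^\eta\}.
$$
Here $X$ and $x$ are integers. Our first result is unconditional.

\begin{theo*}[Theorem \ref{main}]
There are an absolute constant $\theta_0>0$ and a constant $K_q$ with the following property. If $0<\theta_1\le\theta_0$, $0<\theta_{j+1}\le\theta_j/28$ for $1\le j<J$, and $0<\eta\le\theta_J/4$, then
$$
\delta(\eta)^4\sum_{j=1}^J C(\theta_j)^{-2}\le K_q .
$$
In particular, if $\liminf_{\theta\to0}C(\theta)<\infty$, then ties have natural density zero.
\end{theo*}

Under GRH, write $\frac12+i\gamma$ for the non-trivial zeros of $L(s,\chi)$, counted with multiplicity, and let
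$$
F_\chi(X,T)=\sum_{0<\gamma,\gamma'\le T}X^{i(\gamma-\gamma')}\frac4{4+(\gamma-\gamma')^2}.
$$
We need the pair correlation conjecture only as an upper bound, and only just beyond $X=T$.

\begin{theo*}[Theorem \ref{pair}]
Assume GRH for the characters modulo $q$. Suppose that for some $\nu>0$ each of them satisfies $F_\chi(X,T)\ll T\log T$ for $2\le T\le X\le T^{1+\nu}$. Then $\delta(\eta)\ll(\log(1/\eta))^{-1/4}$ for $0<\eta\le\frac12$, and ties have natural density zero.
\end{theo*}

This falls short of the unconditional answer that Pomerance asked for. Compared with \cite{RS,MN,De}, it gives natural density in place of logarithmic density, and it assumes nothing about linear relations between zeros. We know of no implication between our hypothesis and theirs.

Both results rest on an unconditional estimate. Let $c_r$ be the Ramanujan sum, let $R=X^{1/400}$, and put
\begin{equation}\label{deff}
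f(n)=\sum_{R<r\le R^2}\frac{\mu(r)c_r(n)}r .
\end{equation}

\begin{theo*}[Theorem \ref{short}]
There is an absolute constant $\theta^*>0$ such that, for integers $h,Y$ with $1\le|h|\le Y\le X^{\theta^*}$ and any character $\chi$ modulo $q$,
$$
\sum_{X<z\le3X}\Big|\sum_{z<n\le z+Y}\Lambda(n)\chi(n)f(n+h)\Big|^2\ll X^{1+\epsilon}Y^{7/4}.
$$
\end{theo*}

The important feature is that $R$ stays a fixed power of $X$, however short the interval. The correlation used in \cite{Go,GY} therefore keeps its full order of magnitude in almost every interval of length $X^\theta$. If near-ties were frequent, this would force gaps of substantial total length between them at each of many scales, and the gaps would not fit into $(X,2X]$.

To prove Theorem \ref{short} we regroup the variables of a bilinear sum into integer vectors, join two vectors when their determinant is small, and estimate a trace. To our recollection, graphs of this kind are treated by traces in the work \cite{OA} on the prime factors of $p-1$, and we do not claim that idea. No result of \cite{OA} is used.

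Section \ref{s2} collects the properties of $f$. Theorem \ref{short} is proved in \S\ref{s3}, and the results on ties in \S\ref{s4}. In \S\ref{s5} we describe what is missing for an unconditional answer.

\section{Notation}\label{s2}

Throughout, $X$ is a large integer, $p$ is a prime, and $\epsilon>0$ is arbitrarily small. Implied constants may depend on $q$, and on $\epsilon$ when it appears. Exponents written $O(1)$ are absolute. We put $\sigma(n)=\one_{n\equiv a\,(q)}-\one_{n\equiv b\,(q)}$.

\subsection{The function $f$}
Let $\calR$ be the set of squarefree integers in $(R,R^2]$. With $\xi_p(n)=1/p-\one_{p\mid n}$, definition \eqref{deff} reads
$$
f(n)=\sum_{r\in\calR}\prod_{p\mid r}\xi_p(n).
$$
The product is at most $(r,n)/r$ in absolute value, so $f(n)\ll X^\epsilon$ for $1\le n\le X^2$. For every prime $p>R^2$,
\begin{equation}\label{fprime}
f(p)=f(1)=\sum_{r\in\calR}\frac1r\sim\frac6{\pi^2}\log R .
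\end{equation}

Let $k\le8$. Suppose that for each $p$ we are given random variables $n_1,\dots,n_k$ with values in $\F_p$. For $I\subset\{1,\dots,k\}$ put $e_p(I)=\E\prod_{i\in I}\xi_p(n_i)$, and define
\begin{equation}\label{defS}
\Sg=\sum_{r_1,\dots,r_k\in\calR}\ \prod_p e_p(\{i:p\mid r_i\}).
\end{equation}

\begin{lemma}\label{rankin}
Let $D,D'$ be positive integers. Suppose that
\begin{enumerate}
\item[(i)] if $p\nmid D$, then $\Prob(n_i=0)\le2/p$ for all $i$;
\item[(ii)] if $p\nmid DD'$, then $|\Prob(n_1=0)-1/p|\le2/p^2$ and $\Prob(n_1=n_j=0)\le2/p^2$ for $j\ge2$.
\end{enumerate}
Then $\Sg\ll D\,(D')^{\epsilon}R^{-1/3}$.
\end{lemma}

\begin{proof}
Inserting the factor $(r_1/R)^{1/2}\ge1$ gives
$$
|\Sg|\le R^{-1/2}\prod_{p\le R^2}\Big(\sum_{I\not\ni1}|e_p(I)|+p^{1/2}\sum_{I\ni1}|e_p(I)|\Big).
$$
Since $|\xi_p|\le1$, each factor is at most $256p^{1/2}$. The primes dividing $D$ thus contribute $O(D)$.

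If $p\nmid D$ and $j\in I$, then $|e_p(I)|\le\E|\xi_p(n_j)|\le3/p$. The factor is then $1+O(p^{-1/2})$, so the remaining primes dividing $D'$ contribute $O((D')^\epsilon)$.

If $p\nmid DD'$, then $|e_p(\{1\})|\le2/p^2$. For $I\supset\{1,j\}$ with $j\ge2$ we have
$$
|e_p(I)|\le\E\,(1/p+\one_{n_1=0})(1/p+\one_{n_j=0})\le7/p^2 .
$$
The factor is $1+O(1/p)$, and these primes contribute $(\log R)^{O(1)}$.
\end{proof}

\subsection{Correlations of $f$}
Let $n$ run through the integers congruent to $n_0$ modulo $m$ in an interval of length $N$. Then
\begin{equation}\label{AP}
\sum_n\prod_{i=1}^kf(n+h_i)=\frac Nm\,\Sg+O(R^{4k}).
\end{equation}
Here $\Sg$ is formed with $n_i=n+h_i$, where $n$ is uniform in $\F_p$ if $p\nmid m$, and $n=n_0$ if $p\mid m$. Indeed, expanding the product gives at most $R^{2k}$ functions bounded by $1$, each of period at most $R^{2k}$. Their means factor by the Chinese remainder theorem.

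We define
$$
V(x)=\sum_{x<n\le x+H}\sigma(n)f(n).
$$
Moments of similar sums are studied in \cite{MS}. We need only an upper bound.

\begin{lemma}\label{fourth}
Fix $0<\theta\le10^{-4}$ and let $H=\lfloor X^\theta\rfloor$. If $X$ is large in terms of $\theta$, then
$$
\sum_{X<x\le3X}V(x)^4\ll X(H\log X)^2,
$$
with an implied constant independent of $\theta$.
\end{lemma}

\begin{proof}
Expand the fourth power as a sum over shifts $1\le h_1,\dots,h_4\le H$.

Suppose that one shift, say $h_1$, differs from the other three. Split $x$ into classes modulo $q$, and apply \eqref{AP} and Lemma \ref{rankin} with $D=q\prod_{j\ge2}|h_1-h_j|$ and $D'=1$. These shifts contribute $\ll XH^7R^{-1/3}+H^4R^{16}\ll X$. Four equal shifts contribute $\ll HX^{1+\epsilon}=o(XH^2)$.

The remaining terms are bounded by $\sum_xf(x+h)^2f(x+h')^2$ with $h\ne h'$. Apply \eqref{AP} with $m=1$, and use $|\Sg|\le\prod_{p\le R^2}\sum_I|e_p(I)|$. Let $p\nmid h-h'$. Then $e_p(I)$ vanishes for singletons, is at most $1/p$ for each of the two pairs of equal shifts, and is $O(p^{-2})$ for every other non-empty $I$. For $p\mid h-h'$ the factor is $1+O(1/p)$. Hence
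$$
\Sg\ll(\log X)^2\prod_{p\mid h-h'}(1+O(1/p)).
$$
The last product is bounded on average over $h\neq h'$.
\end{proof}

\section{Average on short intervals}\label{s3}

In this section we show that the primes are nearly orthogonal to each small non-zero shift of $f$ in almost every short interval.

\begin{theo}\label{short}
There is an absolute constant $\theta^*>0$ such that, for integers $h,Y$ with $1\le|h|\le Y\le X^{\theta^*}$ and any character $\chi$ modulo $q$,
\begin{equation}\label{shorteq}
\sum_{X<z\le3X}\Big|\sum_{z<n\le z+Y}\Lambda(n)\chi(n)f(n+h)\Big|^2\ll X^{1+\epsilon}Y^{7/4}.
\end{equation}
\end{theo}

\subsection{Setting}\label{setting}
The case $Y=1$ is trivial, so let $Y\ge2$. Put $U=X^{1/3}$. On $(X,4X]$, Vaughan's identity \cite[\S13.4]{IK} gives
$$
\Lambda=\mu_{\le U}*\log-(\mu_{\le U}*\Lambda_{\le U})*1+\mu_{>U}*(\Lambda_{>U}*1).
$$
In the first term write $\log(n/m)=\log z-\log m+O(Y/X)$; the error is negligible. In the second, split the variable of $\mu_{\le U}*\Lambda_{\le U}$ at $U$. That variable is at most $U^2$, so its cofactor exceeds $U$. All coefficients are $O(\log X)$.

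After a dyadic subdivision, it suffices to prove \eqref{shorteq} with $\Lambda(n)\chi(n)$ replaced by either of
$$
\text{(I)}\quad\chi(n)\sum_{m\mid n,\ m\le U}\alpha_m,
\qquad\qquad
\text{(II)}\quad\sum_{\substack{mk=n\\ M<m\le2M,\ K<k\le2K}}\alpha_m\beta_k .
$$
Here $|\alpha_m|,|\beta_k|\le1$, $U\le K\le M$ and $MK\asymp X$. In (II) the character has been absorbed into the coefficients.

Consider (I). Restrict the sequence to $(X,4X]$, sum over all $z\in\Z$, and expand the square. A pair $n,n+\ell$ then has weight $\max(0,Y-|\ell|)$. The differences $\ell\in\{0,h,-h\}$ contribute $\ll X^{1+\epsilon}Y$.

For any other $\ell$, fix the divisors $m_1\mid n$ and $m_2\mid n+\ell$, and the class of $n$ modulo $q$. This leaves at most one class modulo $[m_1,m_2,q]$. Apply \eqref{AP} with $n_1=n+h$ and $n_2=n+\ell+h$, and take
$$
D=q\,|h\ell(\ell+h)(\ell-h)|,\qquad D'=m_1m_2 .
$$
Let $p\nmid D$. If $p\mid D'$, then $(n_1,n_2)$ equals $(h,\ell+h)$ or $(h-\ell,h)$, so neither entry vanishes. If $p\nmid D'$, both entries are uniform and they never vanish together. Lemma \ref{rankin} therefore applies, and these terms contribute
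$$
\ll Y^2\sum_{m_1,m_2\le U}\Big(\frac{X^{1+\epsilon}Y^4R^{-1/3}}{[m_1,m_2]}+R^8\Big)\ll X,
$$
provided that $\theta^*$ is small. This settles (I). For (II) we need two lemmas.

\subsection{Counting in $\SL_2(\Z)$}
The following is a standard consequence of Weil's bound
$$
|S(i,j;c)|\le\tau(c)(i,j,c)^{1/2}c^{1/2}
$$
for Kloosterman sums \cite[Corollary 11.12]{IK}. We include the proof because we need uniformity in the modulus. In this subsection only, $a,b,c,d$ denote the entries of $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$.

\begin{lemma}\label{sl2}
Let $2\le K\le M$. Let $G\in C^\infty(\R^4)$ be supported where all $|t_i|\le6$ and $t_3\ge1/(2Y)$. Suppose that its derivatives of order $j$ are $O(Y^j)$ for $0\le j\le5$. Then there is a number $I_G\ll Y$ such that, for every $Q\ge1$ and $\gamma_0\in\SL_2(\Z/Q\Z)$,
$$
\sum_{\substack{\gamma\in\SL_2(\Z)\\\gamma\equiv\gamma_0\ (Q)}}G\Big(\frac aM,\frac bM,\frac cK,\frac dK\Big)
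=\frac{MK\,I_G}{|\SL_2(\Z/Q\Z)|}+O\big(Y^{O(1)}MK^{1/2}(KQ)^\epsilon\big).
$$
\end{lemma}

\begin{proof}
Let $a_0,b_0,c_0,d_0$ be integers representing the entries of $\gamma_0$. Fix $c\equiv c_0\pmod Q$ with $K/(2Y)\le c\le6K$, and eliminate $b=(ad-1)/c$. The weight becomes $G_0(a/M,c/K,d/K)$, where
$$
G_0(x,y,z)=G\big(x,(xz-1/(MK))/y,\,y,z\big).
$$
Its Fourier transform in $x$ and $z$ satisfies
$$
\widehat G_0(\alpha,y,\beta)\ll Y^{O(1)}(1+|\alpha|)^{-2}(1+|\beta|)^{-2}.
$$
The pair $(a,d)$ runs through the set $\mathcal S_c$ of classes modulo $cQ$ defined by
$$
a\equiv a_0,\quad d\equiv d_0\pmod Q,\qquad ad\equiv1+b_0c\pmod{cQ}.
$$
By Poisson summation, the contribution of $c$ is
\begin{equation}\label{poisson}
\frac{MK}{(cQ)^2}\sum_{i,j\in\Z}\widehat G_0\Big(\frac{iM}{cQ},\frac cK,\frac{jK}{cQ}\Big)\sum_{(a,d)\in\mathcal S_c}e\Big(\frac{ia+jd}{cQ}\Big).
\end{equation}

Write $c=c_1c_2$ with $c_1\mid Q^\infty$ and $(c_2,Q)=1$. Each $a\equiv a_0\pmod Q$ is prime to $c_1$, and $Q\mid ad_0-1-b_0c$. So $a$ determines exactly one admissible $d$ modulo $c_1Q$, and there are $c_1$ admissible pairs to this modulus. Modulo $c_2$ the condition is $ad\equiv1$. Hence $|\mathcal S_c|=c_1\varphi(c_2)$. For $(i,j)\ne(0,0)$, Weil's bound shows that the innermost sum in \eqref{poisson} has absolute value at most $\tau(c)\gcd(i,j)^{1/2}(cc_1)^{1/2}$.

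Since $c\le6K\le6M$ and
$$
\sum_{(i,j)\ne(0,0)}\frac{\gcd(i,j)^{1/2}}{(1+|i|/Q)^2(1+|j|/Q)^2}\ll\sum_{l\ge1}l^{1/2}\frac{Q^2}{l^2}\ll Q^2,
$$
the non-zero frequencies contribute in total
$$
\ll Y^{O(1)}MK^{-1/2+\epsilon}\sum_{c\le6K}c_1^{1/2}
\ll Y^{O(1)}MK^{1/2+\epsilon}\prod_{p\mid Q}(1-p^{-1/2})^{-1}.
$$
The last product is $O(Q^\epsilon)$.

Put $g(y)=\widehat G_0(0,y,0)/y$. The zero frequency contributes
$$
\frac M{Q^2}\sum_{\substack{l\le6K\\(l,Q)=1}}\frac{\mu(l)}l\sum_{\substack{c\equiv c_0\ (Q)\\ l\mid c}}g\Big(\frac cK\Big)
=\frac{MK}{Q^3}\prod_{p\nmid Q}(1-p^{-2})\int g+O(Y^{O(1)}M\log K),
$$
because the inner sum is $K(Ql)^{-1}\int g+O(Y^{O(1)})$. As $|\SL_2(\Z/Q\Z)|=Q^3\prod_{p\mid Q}(1-p^{-2})$, the lemma holds with $I_G=\zeta(2)^{-1}\int g$.
\end{proof}

\subsection{Local factors}
Let $\mathcal E$ be the set of the eight ordered pairs $(i,j)\in\{1,2,3,4\}^2$ with $i-j\equiv\pm1\pmod4$.

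\begin{lemma}\label{local}
Let $B_1,\dots,B_4\in\Z^2$ be column vectors. Put $\Delta_{ij}=\det(B_i,B_j)$ and
$$
D=\Big|h\,(h+\Delta_{12})\prod_{i<j}\Delta_{ij}\Big| ,
$$
and suppose that $D\neq0$. For $\gamma$ uniform in $\SL_2(\F_p)$, write $\gamma B_i=(x_i,y_i)^{\mathsf T}$. Then the variables $n_{ij}=x_iy_j+h$, for $(i,j)\in\mathcal E$, satisfy the hypotheses of Lemma \ref{rankin} with this $D$, with $D'=1$, and with $n_{12}$ as the first variable.
\end{lemma}

\begin{proof}
Let $p\nmid D$. The matrix $(\gamma B_i,\gamma B_j)$ is uniform among the $p^3-p$ matrices of determinant $\Delta_{ij}$. The event $n_{ij}=0$ means that $x_iy_j=-h$ and $x_jy_i=-h-\Delta_{ij}$. These equations have at most $(p-1)(2p-1)$ solutions, which proves (i).

For $(i,j)=(1,2)$ both right-hand sides are non-zero, and the solutions are
$$
x_1=s,\quad x_2=t,\quad y_1=-(h+\Delta_{12})/t,\quad y_2=-h/s\qquad(s,t\in\F_p^\times).
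$$
Thus $\Prob(n_{12}=0)=1/p-2/(p^2+p)$. On this event $n_{21}=-\Delta_{12}\ne0$.

For the other six pairs, write $B_i=\lambda_iB_1+\mu_iB_2$ modulo $p$. On the same event,
$$
n_{ij}=-\lambda_i\lambda_j(h+\Delta_{12})\frac st-\mu_i\mu_jh\,\frac ts+\text{constant}.
$$
One of $i,j$ is $3$ or $4$, and $\lambda_3\mu_3\lambda_4\mu_4\ne0$. So $\lambda_i\lambda_j$ and $\mu_i\mu_j$ do not both vanish, and $n_{ij}=0$ for at most two values of $s/t$. Therefore $\Prob(n_{12}=n_{ij}=0)\le2(p-1)/(p^3-p)\le2/p^2$.
\end{proof}

\subsection{Proof of Theorem \ref{short}}
It remains to treat (II). Summing over all $z\in\Z$ and expanding the square, we obtain
$$
\sum\alpha_{m_1}\beta_{k_1}\overline{\alpha_{m_2}\beta_{k_2}}\,f(m_1k_1+h)f(m_2k_2+h)\max(0,Y-|m_1k_1-m_2k_2|).
$$
The terms with $m_1k_1-m_2k_2\in\{0,h,-h\}$ contribute $\ll X^{1+\epsilon}Y$. Let $w(\Delta)=0$ for these three values of $\Delta$, and let $w(\Delta)=\max(0,Y-|\Delta|)$ otherwise.

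\emph{Step 1: a symmetric matrix.} Regroup the variables as $u=(m_1,k_2)$ and $v=(m_2,k_1)$, so that $m_1k_1-m_2k_2=\det(u,v)$. Let
$$
\calV=\Z^2\cap([M/2,3M]\times[K/2,3K]),\qquad A_u=\alpha_{u_1}\overline{\beta_{u_2}},
$$
with the coefficients extended by zero. Fix a smooth $\phi\ge0$ supported in $[\frac12,3]$ and equal to $1$ on $[1,2]$, and put $\Phi(u)=\phi(u_1/M)\phi(u_2/K)$. The sum to be bounded is $\Sigma=\sum_{u,v\in\calV}A_u\overline{A_v}\calM(u,v)$, where
$$
\calM(u,v)=\Phi(u)\Phi(v)\,w(\det(u,v))\,f(u_1v_2+h)f(u_2v_1+h).
$$
This matrix is real and symmetric. Let $N$ be the number of non-zero entries of $\calM^2$. Two applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{CS}
|\Sigma|^2\le\|A\|^2\|\calM A\|^2\ll X\sum_{u,v}|\calM^2(u,v)|\le X\,(N\tr\calM^4)^{1/2}.
\end{equation}

\emph{Step 2: counting.} Call $u,v\in\calV$ \emph{neighbours} if $w(\det(u,v))\ne0$. Let $g=\gcd(u_1,u_2)$. The equation $\det(u,v)=\Delta$ requires $g\mid\Delta$. Its solutions differ by multiples of $u/g$, so it has $O(g)$ solutions in $\calV$. Thus $u$ has $O(Y)$ neighbours, and none unless $g<Y$.

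There are $O(X/g^2)$ vectors $u\in\calV$ with a given $g$. For each integer $\Delta$, the number of pairs $(u,v)$ with $g<Y$ and $\det(u,v)=\Delta$ is therefore $O(X\log X)$.

The slopes $u_2/u_1$ of two neighbours differ by at most $4Y/M^2$. Hence two vectors with a common neighbour have determinant at most $72Y$ in absolute value. It follows that
\begin{equation}\label{Nbound}
N\ll XY\log X .
\end{equation}

\emph{Step 3: the trace.} We have
$$
\tr\calM^4=\sum_{v_1,\dots,v_4}\ \prod_{i=1}^4\Phi(v_i)^2w(\Delta_{i,i+1})\prod_{(i,j)\in\mathcal E}f(x_iy_j+h).
$$
Here $v_i=(x_i,y_i)^{\mathsf T}$, $\Delta_{ij}=\det(v_i,v_j)$, indices are taken modulo $4$, and consecutive vectors are neighbours. By Step 2, there are $O(XY^2\log X)$ quadruples with $\Delta_{13}\Delta_{24}=0$. They contribute $\ll X^{1+\epsilon}Y^6$.

Every other quadruple can be written uniquely as $v_i=\gamma B_i$ with $\gamma\in\SL_2(\Z)$ and
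$$
B_1=(g,0)^{\mathsf T},\qquad B_2=(s,t)^{\mathsf T},\qquad g>0,\quad gt=\Delta_{12},\quad 0\le s<|t| .
$$
Since $B_i=(\Delta_{i2}B_1+\Delta_{1i}B_2)/\Delta_{12}$, all entries of the $B_i$ are $O(Y)$. So there are $Y^{O(1)}$ choices for $(B_1,\dots,B_4)$.

Fix one choice. The factors $w(\Delta_{i,i+1})$ are then constant. The weight $\prod_i\Phi(\gamma B_i)^2$ has the form in Lemma \ref{sl2}, with
$$
G(t_1,t_2,t_3,t_4)=\prod_{i=1}^4\phi\big((t_1,t_2)B_i\big)^2\phi\big((t_3,t_4)B_i\big)^2 .
$$
The factor $i=1$ forces $t_1,t_3\in[1/(2g),3/g]$, and the factor $i=2$ then forces $|t_2|,|t_4|\le6$. The bounds on the derivatives follow from $B_i\ll Y$.

Expand the eight factors $f$. This gives at most $R^{16}$ functions bounded by $1$, each depending only on $\gamma$ modulo a squarefree $Q\le R^{16}$. Apply Lemma \ref{sl2} to each of the at most $Q^3$ classes. As $\SL_2(\Z/Q\Z)=\prod_{p\mid Q}\SL_2(\F_p)$, the sum over $\gamma$, without the factors $w$, is
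$$
MK\,I_G\,\Sg+O\big(Y^{O(1)}R^{64}MK^{1/2}X^\epsilon\big),
$$
where $\Sg$ is formed with the variables of Lemma \ref{local}. We have $\Delta_{12}\ne-h$ by the definition of $w$, so $0<D\ll Y^8$. Lemma \ref{rankin} gives $\Sg\ll Y^8R^{-1/3}$. Since $K\ge X^{1/3}$, we also have $R^{64}MK^{1/2}\ll X^{1-1/150}$.

These quadruples therefore contribute $\ll Y^{O(1)}X^{1-1/1200}$ in total. This is $O(X)$ if $\theta^*$ is small, and so $\tr\calM^4\ll X^{1+\epsilon}Y^6$. By \eqref{CS} and \eqref{Nbound}, $\Sigma\ll X^{1+\epsilon}Y^{7/4}$. \qed

\section{The distribution of the lead}\label{s4}

We now apply Theorem \ref{short} to the race. Put $\theta_0=\min(\theta^*/9,10^{-4})$.

\begin{theo}\label{main}
There is a constant $K_q$ with the following property. If $0<\theta_1\le\theta_0$, $0<\theta_{j+1}\le\theta_j/28$ for $1\le j<J$, and $0<\eta\le\theta_J/4$, then
\begin{equation}\label{maineq}
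\delta(\eta)^4\sum_{j=1}^JC(\theta_j)^{-2}\le K_q .
\end{equation}
In particular, if $\liminf_{\theta\to0}C(\theta)<\infty$, then ties have natural density zero.
\end{theo}

\subsection{Local results}
Fix $0<\theta\le\theta_0$ with $C(\theta)<\infty$. The $o$-terms below refer to $X\to\infty$ with $\theta$ fixed. Put $H=\lfloor X^\theta\rfloor$, $Y=H^9$, and
$$
S(x)=\sum_{x<n\le x+H}\sigma(n)\Lambda(n)=E(x,H;a)-E(x,H;b).
$$
For large $X$, the definition of $C(\theta)$ gives
\begin{equation}\label{second}
\sum_{X<x\le3X}S(x)^2\le2C(\theta)XH\log X .
\end{equation}

\begin{prop}\label{corr}
Let $\kappa=3/(100\pi^2\varphi(q))$. Then
$$
\sum_{X<z\le2X}\Big|\frac1Y\sum_{z<x\le z+Y}S(x)V(x)-\kappa H\log X\Big|=o(XH\log X).
$$
\end{prop}

\begin{proof}
The inner sum equals $\sum_{1\le i,j\le H}T_{j-i}(z+i)$, where
$$
T_h(z)=\sum_{z<n\le z+Y}\sigma(n)\sigma(n+h)\Lambda(n)f(n+h).
$$
The function $\sigma(n)\sigma(n+h)$ has period $q$ and is supported on reduced classes. It is thus a linear combination of characters modulo $q$ with bounded coefficients. By Theorem \ref{short} and the Cauchy--Schwarz inequality, the terms with $i\ne j$ contribute
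$$
\ll H^2X^{1+\epsilon}Y^{-1/8}=X^{1+\epsilon}H^{7/8}=o(XH).
$$

For $i=j$ we use \eqref{fprime}. It gives
$$
T_0(z)=f(1)\Big(\frac{2Y}{\varphi(q)}+E(z,Y;a)+E(z,Y;b)\Big),
$$
apart from terms coming from proper prime powers, whose total over $z$ is $O(YX^{1/2+\epsilon})$. Each $E(z,Y;\ell)$ is a sum of $Y/H$ shifts of $E(z,H;\ell)$. Hence, for $\ell\in\{a,b\}$ and uniformly in $i\le H$,
$$
\sum_{X<z\le2X}|E(z+i,Y;\ell)|\ll\frac YH\,X\,(C(\theta)H\log X)^{1/2}=o(XY).
$$
Finally, $2f(1)/\varphi(q)\sim\kappa\log X$.
\end{proof}

The constant $\kappa$ does not depend on $\theta$. This is what allows us to combine many scales.

\begin{prop}\label{gaps}
Let $0<\eta\le\theta/4$, $t\in\R$, and $A=\{X<x\le2X:|\Pi(x)-t|\le X^\eta\}$. Let
$$
\Gamma=\{x\in\Z:\ H^{1/3}<\operatorname{dist}(x,A)\le2Y\}.
$$
Then, uniformly in $t$, and with a constant $K$ depending only on $q$,
$$
\Big(\frac{|A|}X\Big)^4C(\theta)^{-2}\le K\,\frac{|\Gamma|}X+o(1).
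$$
\end{prop}

\begin{proof}
Let $W(x)=Y^{-1}\#\{z\in A:z<x\le z+Y\}$. Then $0\le W\le1$, and $W$ is supported in $(X,3X]$. Proposition \ref{corr} gives
\begin{equation}\label{lower}
\sum_xW(x)S(x)V(x)=\kappa|A|H\log X+o(XH\log X).
\end{equation}
Let $\mathcal B$ be the set of $x\in(X,3X]$ such that $x\in\Gamma$, or $x+H\in\Gamma$, or $(x,x+H]$ contains a proper prime power. Then $|\mathcal B|\le2|\Gamma|+o(X)$.

Suppose that $W(x)>0$ and $x\notin\mathcal B$. Both $x$ and $x+H$ are within $2Y$ of $A$, hence within $H^{1/3}$ of $A$. The lead changes by at most $1$ at each integer, so $\Pi(x+H)-\Pi(x)\ll H^{1/3}$. Therefore
$$
S(x)=\big(\Pi(x+H)-\Pi(x)\big)\log x+O(H^2/X)\ll H^{1/3}\log X .
$$
By Lemma \ref{fourth}, these $x$ contribute $\ll XH^{5/6}(\log X)^{3/2}=o(XH)$ to \eqref{lower}.

By H\"older's inequality, \eqref{second} and Lemma \ref{fourth}, the set $\mathcal B$ contributes at most
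$$
|\mathcal B|^{1/4}\Big(\sum_{X<x\le3X} S(x)^2\Big)^{1/2}\Big(\sum_{X<x\le3X} V(x)^4\Big)^{1/4}\ll\Big(\frac{|\mathcal B|}X\Big)^{1/4}C(\theta)^{1/2}XH\log X .
$$
The implied constant is independent of $\theta$. Compare this with \eqref{lower} and take fourth powers.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We may discard those $\theta_j$ with $C(\theta_j)=\infty$. Apply Proposition \ref{gaps} to each remaining $\theta_j$, with the same set $A$, and write $H_j,Y_j,\Gamma_j$ for the corresponding objects.

Since $9/28<1/3$, we have $2Y_{j+1}\le H_j^{1/3}$ for large $X$. The sets $\Gamma_j$ are therefore disjoint. They all lie in $(X-2Y_1,2X+2Y_1]$, so $\sum_j|\Gamma_j|\le X+o(X)$. Sum over $j$, take the supremum over $t$, and let $X\to\infty$. This proves \eqref{maineq}.

Now suppose that $\liminf_{\theta\to0}C(\theta)<\infty$. We can then choose admissible sequences of any length $J$ on which $C$ is bounded independently of $J$. So $\delta(\eta)\to0$ as $\eta\to0$, and $(X,2X]$ contains $o(X)$ integer ties. The lead is constant between consecutive integers, and summing over dyadic intervals finishes the proof. \qed

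\subsection{Pair correlation}
The passage from zeros to the variance follows the usual lines \cite{HB,GM}.

\begin{theo}\label{pair}
Assume GRH for the characters modulo $q$. Suppose that for some $\nu>0$ each of them satisfies $F_\chi(X,T)\ll T\log T$ for $2\le T\le X\le T^{1+\nu}$. Then $\delta(\eta)\ll(\log(1/\eta))^{-1/4}$ for $0<\eta\le\frac12$, and ties have natural density zero. The implied constant depends on $q$, on $\nu$, and on the constant in the hypothesis.
\end{theo}

\begin{proof}
Let $0<\theta\le\nu/(1+\nu)$, $H=\lfloor X^\theta\rfloor$ and $T_0=X/H$. Put $Z(u,T)=\sum_{0<\gamma\le T}u^{i\gamma}$. Since
$$
F_\chi(X,T)=\int_\R|Z(Xe^v,T)|^2e^{-2|v|}\,dv,
$$
the hypothesis gives
\begin{equation}\label{Z}
\|Z(\cdot,T)\|_{L^2[X,5X]}\ll(XT\log X)^{1/2}\qquad(T_0\le T\le X).
\end{equation}
For real $x\in[X,4X]$, the truncated explicit formula \cite[Chapters 17 and 19]{Da} reads
$$
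\sum_{x<n\le x+H}\Lambda(n)\chi(n)-\one_{\chi=\chi_0}H=-\sum_{|\gamma|\le X}\frac{(x+H)^\rho-x^\rho}\rho+O(\log^2X),
$$
where $\rho=\frac12+i\gamma$. We bound the right-hand side in $L^2[X,4X]$.

The zeros with $0<\gamma\le T_0$ give $\int_x^{x+H}u^{-1/2}Z(u,T_0)\,du$. By \eqref{Z} and Minkowski's inequality, its norm is $\ll(XH\log X)^{1/2}$. For the higher zeros,
$$
\sum_{T_0<\gamma\le X}\frac{u^\rho}\rho=u^{1/2}\int_{T_0}^X\frac{dZ(u,T)}{\frac12+iT}.
$$
Integration by parts and \eqref{Z} show that the norm of this function in $L^2[X,5X]$ is
$$
\ll X(T_0^{-1}\log X)^{1/2}=(XH\log X)^{1/2}.
$$
We use this with $u=x$ and with $u=x+H$. Negative ordinates are handled by passing to $\overline\chi$. Any zero at $\frac12$ and the error term are negligible.

By orthogonality of characters, $C(\theta)\ll1$ uniformly for $0<\theta\le\nu/(1+\nu)$. Apply \eqref{maineq} with $\theta_j=28^{-j}\min(\theta_0,\nu/(1+\nu))$. For small $\eta$ we may take $J\asymp\log(1/\eta)$, and the theorem follows.
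\end{proof}

\section{Open questions and remarks}\label{s5}

We end with three questions. The comments on them are not proved here and are not used above.

\begin{question}
Does GRH alone imply that ties have logarithmic density zero?
\end{question}

Under GRH, the known bound for the variance loses a factor $\log X$. The method of Goldston and Gonek \cite{GG} removes this loss on average over $\log X$ and $\log H$. For $\log H\asymp\theta\log X$, however, it appears to give a constant of order $1/\theta$. With constants of that size, the sum in \eqref{maineq} stays bounded.

\begin{question}
Does Proposition \ref{corr} hold with $Y=H^{1+\epsilon}$ in place of $Y=H^9$?
\end{question}

This would leave room for arbitrarily many disjoint scales between $X^\theta$ and $X^{2\theta}$, so one would not need $\theta\to0$. It seems a natural route to the previous question. It calls for nearly square-root cancellation in the sums of \S\ref{s3}, which the argument there does not provide.

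\begin{question}
Under the hypotheses of Theorem \ref{pair}, is $\delta(\eta)=0$ for some fixed $\eta>0$?
\end{question}

Comparison with a random walk suggests that $\delta(\eta)=0$ for every $\eta<\frac12$. For fixed $\eta$, our proof has only finitely many scales at its disposal.

\begin{thebibliography}{HKMN}

\bibitem[Da]{Da} H. Davenport, \emph{Multiplicative number theory}, 3rd ed., Springer, 2000.

\bibitem[De]{De} L. Devin, \emph{Chebyshev's bias for analytic $L$-functions}, Math. Proc. Cambridge Philos. Soc. 169 (2020), 103--140.

\bibitem[Go]{Go} D. A. Goldston, \emph{A lower bound for the second moment of primes in short intervals}, Exposition. Math. 13 (1995), 366--376.

\bibitem[GG]{GG} D. A. Goldston, S. M. Gonek, \emph{A note on the number of primes in short intervals}, Proc. Amer. Math. Soc. 108 (1990), 613--620.

\bibitem[GM]{GM} D. A. Goldston, H. L. Montgomery, \emph{Pair correlation of zeros and primes in short intervals}, in: Analytic number theory and Diophantine problems, Progr. Math. 70, Birkh\"auser, 1987, 183--203.

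\bibitem[GY]{GY} D. A. Goldston, C. Y. Y\i ld\i r\i m, \emph{Primes in short segments of arithmetic progressions}, Canad. J. Math. 50 (1998), 563--580.

\bibitem[HKMN]{HKMN} A. Hamieh, H. Kadiri, G. Martin, N. Ng, \emph{Comparative prime number theory problem list}, arXiv:2407.03530.

\bibitem[HB]{HB} D. R. Heath-Brown, \emph{Gaps between primes, and the pair correlation of zeros of the zeta-function}, Acta Arith. 41 (1982), 85--99.

\bibitem[IK]{IK} H. Iwaniec, E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem[Liu]{Liu} B. Liu, \emph{On a complete written proof of the Generalized Riemann Hypothesis for Dirichlet $L$-functions}, arXiv:2611.38136.

\bibitem[MN]{MN} G. Martin, N. Ng, \emph{Inclusive prime number races}, Trans. Amer. Math. Soc. 373 (2020), 3561--3607.

\bibitem[Mo]{Mo} H. L. Montgomery, \emph{The pair correlation of zeros of the zeta function}, Proc. Sympos. Pure Math. 24, Amer. Math. Soc., 1973, 181--193.

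\bibitem[MS]{MS} H. L. Montgomery, K. Soundararajan, \emph{Primes in short intervals}, Comm. Math. Phys. 252 (2004), 589--617.

\bibitem[OA]{OA} OpenAI, \emph{Prime predecessors with an even number of prime factors}, and companion preprints, September 2026, \url{https://github.com/openai/math}.

\bibitem[RS]{RS} M. Rubinstein, P. Sarnak, \emph{Chebyshev's bias}, Experiment. Math. 3 (1994), 173--197.

\end{thebibliography}

\end{document}
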